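# A SHORT PROOF OF THE UNIVERSAL SELFAVERAGING BOUNDS FOR RANDOM DIFFRACTION MEASURES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Külske showed that the diffraction measure of finitely many independent point scatterers, tested against an observable, deviates from its mean with a probability that is exponentially small in the number of scatterers. The rate involves only the minimal distance between the sites, a bound on the disorder, and a Sobolev norm of the observable. We prove this, for random amplitudes and for random dislocations, from one identity for the derivative of the moment generating function. No cluster expansion, martingale or prior concentration inequality is used. The same identity gives the variance-dependent form of the bounds, with better constants, and the central limit theorem.

## 1. INTRODUCTION AND SETUP

A diffraction experiment is performed on one finite sample, while theory usually describes the disorder average in infinite volume. For independent scatterers the two agree in the limit under suitable assumptions ([Hof95], [BBM10], [AS26]). To know how large the sample has to be, one needs an estimate in finite volume. Külske [K03a] obtained such an estimate for every point set with a positive minimal distance.

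The difficulty is that the measured intensity is a sum over all pairs of scatterers, and the terms of this sum are dependent. In [K03a] the sum is treated as the Hamiltonian of a spin system, whose free energy is controlled by a cluster expansion. In [K03b] Külske replaced the expansion by a martingale argument, which also covers weakly dependent scatterers and gives bounds of Gaussian form.

For independent scatterers this second route amounts to the bounded differences inequality [McD89] combined with the norm estimates of [K03a]. It is the simplest earlier proof known to us. It rests on a concentration theorem, proved by ordering the sites, forming the Doob martingale, applying Hoeffding's lemma conditionally to each increment, and iterating. That theorem does not see the variance, so it gives neither the sharper bounds nor the central limit theorem of [K03a]. This raises the question

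**Can the universal bound be read off directly from the pair sum?**

It can. Once the terms touching a given pair are deleted, the remaining sum is independent of that pair. This observation gives a single displayed line, (2.4) below, which takes the place of both the expansion and the concentration theorem. There is no conditioning and no induction over the sites. Using the observation once more gives the variance-dependent statements as well.

The device has a history. Separating the neighbours of a term from an independent remainder is basic to Stein's method [St72]. It was used to bound the derivative of a Laplace transform by Janson [Ja90], and related arguments appear in [Ch07], [Ra07] and [FLS20]. Another approach to such sums colours the terms so that each colour class is independent ([Ja04], [Ke26]). We claim no novelty for the Gaussian inequality itself, which also follows from [McD89]. Our contribution is the direct proof and the improved constants of Chapter 4. The Taylor estimate in the Appendix is Külske's, and we reprove it in slightly shortened form.

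We now fix the models. Let $\Gamma_r\subset\mathbb R^\nu$ be a set of $N<\infty$ points at mutual distances at least $a>0$. An observable is a real function $\varphi$, with Fourier transform $\hat\varphi(z)=\int e^{iz\cdot k}\varphi(k)\,dk$. We write $\mu$ for the law of the disorder and for its expectation.

**Model A: Random amplitudes**

The sites carry independent complex amplitudes $\eta_x$. The scattering measure applied to $\varphi$ is

$$\hat\gamma_r^\eta(\varphi)=\frac1N\sum_{x,y\in\Gamma_r}\hat\varphi(x-y)\,\eta_x\eta_y^*. \tag{1.1}$$

**Model B: Random dislocations**

The scatterers have unit amplitude and are displaced by independent vectors $\omega_x\in\mathbb R^\nu$. Here

$$\hat\gamma_r^\omega(\varphi)=\frac1N\sum_{x,y\in\Gamma_r}\hat\varphi(x-y+\omega_x-\omega_y). \tag{1.2}$$

Both quantities are real, because $\hat\varphi(-z)=\hat\varphi(z)^*$. In neither model need the variables be identically distributed.

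**The bound for Model A**

Let $B_\rho(z)$ be the open ball of radius $\rho$ about $z$, and $|B_1|$ the volume of the unit ball. For $g:\mathbb R^\nu\to\mathbb C$ put

$$F_a[g](u):=\frac1{|B_1|}\sum_{k=0}^{\nu}\frac{(a/2)^{k-\nu}}{k!}\,\|d^kg(u)\|,\qquad \|g\|_{\nu,a}:=\int_{\mathbb R^\nu}F_a[g](u)\,du, \tag{1.3}$$

where $\|d^kg(u)\|$ is the norm of the $k$-th differential as a multilinear map. This is the Sobolev norm of [K03a]. We define $F_a[dg]$ and $\|dg\|_{\nu,a}$ in the same way, with $d^{k+1}g$ in place of $d^kg$.

**Theorem 1.** *Assume that $|\mu(\eta_x)|\le M$ and $|\eta_x-\mu(\eta_x)|\le B$ almost surely for all $x\in\Gamma_r$, and let $K=2MB+B^2$. If $\|\hat\varphi\|_{\nu,a}<\infty$, then for every $\varepsilon>0$*

$$\mu\Big(\big|\hat\gamma_r^\eta(\varphi)-\mu(\hat\gamma_r^\eta(\varphi))\big|\ge\varepsilon\Big)\le2\exp\Big(-\frac N8\Big(\frac{\varepsilon}{K\|\hat\varphi\|_{\nu,a}}\Big)^2\Big). \tag{1.4}$$

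*Remark.* This contains Theorem 1 of [K03a]. The rate there is $J(\bar\varepsilon)$, with $\bar\varepsilon=\varepsilon/(K\|\hat\varphi\|_{\nu,a})$, where by formulas (1.7) and (4.5) of that paper

$$J(\bar\varepsilon)=\sup_{0\le t\le d}\big(\bar\varepsilon t-2t^2-Dt^3\big),\qquad d=0.0525,\quad D=4540. \tag{1.5}$$

Dropping the cubic term and the constraint on $t$ gives $J(\bar\varepsilon)\le\bar\varepsilon^2/8$.

**The bound for Model B**

**Theorem 2.** *Assume that $|\omega_x|\le\delta<a/4$ almost surely for all $x\in\Gamma_r$. If $\|d\hat\varphi\|_{\nu,a-4\delta}<\infty$, then for every $\varepsilon>0$*

$$\mu\Big(\big|\hat\gamma_r^\omega(\varphi)-\mu(\hat\gamma_r^\omega(\varphi))\big|\ge\varepsilon\Big)\le2\exp\Big(-\frac N8\Big(\frac{\varepsilon}{4\delta\|d\hat\varphi\|_{\nu,a-4\delta}}\Big)^2\Big). \tag{1.6}$$

*Remark.* This contains Theorem 2 of [K03a], whose rate function is (1.5) with $D=4380$. If a denominator in (1.4) or (1.6) vanishes, the measurement is not random, and we leave this trivial case aside.

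The paper is arranged as follows. Chapter 2 bounds the moment generating function of a pair sum and deduces Theorem 1. Chapter 3 deduces Theorem 2. Both use the pointwise estimate in the Appendix, and nothing else. Chapter 4 is a supplement that proves the variance-dependent bounds and the central limit theorem.

## 2. A BOUND ON THE MOMENT GENERATING FUNCTION

Let $(\zeta_x)_{x\in\Gamma_r}$ be independent random variables. For every ordered pair $p=(x,y)\in\Gamma_r^2$, the diagonal included, let $U_p$ be a real function of $\zeta_x,\zeta_y$ with mean zero. Suppose that there are numbers $w_p$ and $L>0$ such that, almost surely,

$$|U_p|\le w_p,\qquad \max_x\sum_yw_{x,y}\le L,\qquad \max_y\sum_xw_{x,y}\le L. \tag{2.1}$$

Put $X=\sum_pU_p$ and $\psi(t)=\log\mu(e^{tX})$.

**Proposition 1.** *For all real $t$ we have $\psi(t)\le2NL^2t^2$. Consequently, for every $\varepsilon>0$,*

$$\mu\big(|X|\ge N\varepsilon\big)\le2\exp\big(-N\varepsilon^2/(8L^2)\big). \tag{2.2}$$

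*Proof.* Replacing $U_p$ by $\pm U_p/L$, we may assume $L=1$ and $t\ge0$. Let $W_p$ be the sum of all $U_q$ for which $q$ shares a site with $p$, including $q=p$. Then $X-W_p$ is independent of $U_p$, so

$$\mu\big(U_p\,e^{-tW_p}e^{tX}\big)=0. \tag{2.3}$$

The terms of $W_p$ lie in two rows and two columns, so $|W_p|\le4$. Thus $e^{-tW_p}$ lies in $[e^{-4t},e^{4t}]$, the interval with centre $\cosh4t$ and radius $\sinh4t$. By (2.3),

$$\cosh(4t)\,\mu\big(U_pe^{tX}\big)=\mu\Big(U_p\big(\cosh4t-e^{-tW_p}\big)e^{tX}\Big)\le w_p\sinh(4t)\,\mu\big(e^{tX}\big). \tag{2.4}$$

Summing over $p$, with $\sum_pw_p\le N$, gives

$$\psi'(t)=\frac{\mu(Xe^{tX})}{\mu(e^{tX})}\le N\tanh4t\le4Nt.$$

Since $\psi(0)=0$, we get $\psi(t)\le2Nt^2$. Markov's inequality for $e^{\pm tX}$ with $t=\varepsilon/4$ gives (2.2). $\square$

*Proof of Theorem 1.* Write $\alpha=\hat\varphi$, $m_x=\mu(\eta_x)$ and $\xi_x=\eta_x-m_x$. Since (1.1) is real, $N$ times its deviation from the mean is $X=\sum U_{x,y}$, where

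$$U_{x,y}=\operatorname{Re}\Big(\alpha(x-y)\Big[m_x\xi_y^*+\xi_xm_y^*+\big(\xi_x\xi_y^*-\mu(\xi_x\xi_y^*)\big)\Big]\Big). \tag{2.5}$$

The innermost difference equals $\xi_x\xi_y^*$ if $x\ne y$, and is a difference of two numbers in $[0,B^2]$ if $x=y$. So the square bracket has modulus at most $K$. By Proposition 3 of the Appendix,

$$|U_{x,y}|\le K|\alpha(x-y)|\le K\int_{B_{a/2}(x-y)}F_a[\alpha](u)\,du=:w_{x,y}. \tag{2.6}$$

When one of $x,y$ is fixed and the other runs through $\Gamma_r$, these balls are disjoint. Hence (2.1) holds with $L=K\|\alpha\|_{\nu,a}$, and (2.2) is (1.4). $\square$

## 3. RANDOM DISLOCATIONS

Only the weights have to be changed.

*Proof of Theorem 2.* Again write $\alpha=\hat\varphi$. Now $N$ times the deviation of (1.2) from its mean is $X=\sum U_{x,y}$, where

$$U_{x,y}=\operatorname{Re}\Big(\alpha(x-y+\omega_x-\omega_y)-\mu\big(\alpha(x-y+\omega_x-\omega_y)\big)\Big). \tag{3.1}$$

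We have $|U_{x,y}|\le\operatorname{osc}(x-y)$, with

$$\operatorname{osc}(z):=\sup_{|v|,|v'|\le2\delta}|\alpha(z+v)-\alpha(z+v')|\le4\delta\sup_{|v|\le2\delta,\ |e|=1}|\partial_e\alpha(z+v)|.$$

Let $b=a-4\delta>0$. For $|v|\le2\delta$ the ball $B_{b/2}(z+v)$ is contained in $B_{a/2}(z)$, and for $|e|=1$ we have $F_b[\partial_e\alpha]\le F_b[d\alpha]$. Proposition 3, applied to $\partial_e\alpha$ with $b$ in place of $a$, therefore gives

$$\operatorname{osc}(x-y)\le4\delta\int_{B_{a/2}(x-y)}F_b[d\alpha](u)\,du=:w_{x,y}. \tag{3.2}$$

The balls are disjoint as before. Hence (2.1) holds with $L=4\delta\|d\alpha\|_{\nu,b}$, and (2.2) is (1.6). $\square$

## 4. VARIANCE-DEPENDENT BOUNDS AND CLT

Chapter 4 of [K03a] contains sharper versions of the two theorems, which retain the variance and use discrete norms. They too follow from (2.3).

Let $\Gamma_r$ be a finite subset of a countable set $\Gamma\subset\mathbb R^\nu$. No minimal distance is needed, and $\delta$ may be any finite number. Let $\alpha$ satisfy $\alpha(-z)=\alpha(z)^*$, as the Fourier transform of a real observable does. Write $X_r$ for the sum of the terms (2.5) in Model A, or (3.1) in Model B. Put, respectively,

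$$L=K\sup_{x\in\Gamma}\sum_{y\in\Gamma}|\alpha(x-y)|,\qquad\qquad L=\sup_{x\in\Gamma}\sum_{y\in\Gamma\setminus\{x\}}\operatorname{osc}(x-y), \tag{4.1}$$

and assume $0<L<\infty$. In the notation of [K03a] these are $K\|\alpha\|_\Gamma$ and $\|\alpha\|_{\Gamma,\delta}$. Condition (2.1) holds with this $L$, because $|\alpha|$ and $\operatorname{osc}$ are even functions and $U_{x,x}=0$ in Model B.

**Addition to Theorems 1 and 2.** *Let $s_r=\mu(X_r^2)/(NL^2)$. Then $s_r\le4$, and for every $\varepsilon>0$*

$$\mu\big(|X_r|\ge N\varepsilon\big)\le2\exp\Big(-N\sup_{0\le t\le1/4}\Big(\frac\varepsilon L\,t-\frac{s_rt^2}2-20t^3\Big)\Big). \tag{4.2}$$

*Remark.* The bounds in [K03a] have the same form, with $0.0525$ in place of $1/4$, and with $4540$ or $4380$ in place of $20$.

**Theorem 3.** *In either model, let $\Gamma_r$ run through a sequence of finite subsets of $\Gamma$ with $\mu(X_r^2)\,|\Gamma_r|^{-2/3}\to\infty$. Then $X_r/\mu(X_r^2)^{1/2}$ converges in law to a standard Gaussian variable.*

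Both statements rest on the following estimate.

**Proposition 2.** *In the setting of Proposition 1 we have $\mu(X^2)\le4NL^2$ and, for real $t$ with $L|t|\le1/4$,*

$$\Big|\psi(t)-\frac{t^2}2\mu(X^2)\Big|\le20N(L|t|)^3. \tag{4.3}$$

*Proof.* Again take $L=1$ and $t\ge0$. Write $\langle G\rangle=\mu(Ge^{tX})/\mu(e^{tX})$. The independence of $U_p$ and $X-W_p$ gives

$$\mu(X^2)=\sum_p\mu(U_pW_p)\le4N,\qquad \psi'(t)=\sum_p\big\langle U_p(1-e^{-tW_p})\big\rangle.$$

We have $|tW_p|\le4t\le1$, and $|1-e^{-v}-v|\le\frac34v^2$ for $|v|\le1$. Hence

$$\Big|\psi'(t)-t\sum_p\langle U_pW_p\rangle\Big|\le12Nt^2. \tag{4.4}$$

Let $q$ share a site with $p$. Then $G=U_pU_q-\mu(U_pU_q)$ has mean zero, satisfies $|G|\le2w_pw_q$, and depends on at most three sites. The sum of the terms of $X$ touching these sites has modulus at most $6$. So (2.3) and (2.4), with $\pm G$ in place of $U_p$ and $6$ in place of $4$, give

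$$|\langle G\rangle|\le2w_pw_q\tanh6t\le12t\,w_pw_q.$$

For fixed $p$ these weights $w_q$ add up to at most $4$. Summing over $q$ and then over $p$, we obtain

$$\Big|\sum_p\langle U_pW_p\rangle-\mu(X^2)\Big|\le48Nt. \tag{4.5}$$

By (4.4) and (4.5), $|\psi'(t)-t\mu(X^2)|\le60Nt^2$. Integration proves (4.3). $\square$

*Proof of the Addition.* The bound $s_r\le4$ is part of Proposition 2. For (4.2), apply Markov's inequality to $e^{\pm tX_r/L}$, use (4.3), and optimize over $0\le t\le1/4$. $\square$

*Proof of Theorem 3.* Put $\sigma_r^2=\mu(X_r^2)$. By assumption $|\Gamma_r|/\sigma_r^3\to0$, and in particular $\sigma_r\to\infty$. For every real $t$, (4.3) therefore gives $\mu(e^{tX_r/\sigma_r})\to e^{t^2/2}$. Pointwise convergence of moment generating functions to that of the standard Gaussian implies convergence in law [Cu42]. $\square$

## APPENDIX: THE NORM ESTIMATE

The following is the local form of Proposition 3 in [K03a].

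**Proposition 3.** *For $g\in C^\nu(\mathbb R^\nu)$, $a>0$ and $z\in\mathbb R^\nu$,*

$$|g(z)|\le\int_{B_{a/2}(z)}F_a[g](u)\,du.$$

*Proof.* Take $z=0$ and put $\rho=a/2$. Write $u\in B_\rho(0)$ as $u=|u|e$ with $|e|=1$. Taylor's formula for $t\mapsto g(te)$, expanded about $t=|u|$ and evaluated at $t=0$, gives

$$|g(0)|\le\sum_{k=0}^{\nu-1}\frac{\rho^k}{k!}\,\|d^kg(u)\|+\frac1{(\nu-1)!}\int_0^\rho\|d^\nu g(te)\|\,t^{\nu-1}\,dt.$$

Average over $u$ in $B_\rho(0)$, which has volume $|B_1|\rho^\nu$. The sum yields the terms $k<\nu$ of $\int_{B_\rho(0)}F_a[g]$. The last term depends only on $e$, which is uniformly distributed on the unit sphere, of area $\nu|B_1|$. In polar coordinates its average is $\frac1{|B_1|\,\nu!}\int_{B_\rho(0)}\|d^\nu g\|$, the term $k=\nu$. $\square$

*Remark.* The theorems remain valid if $\hat\varphi$ is continuous and the derivatives in (1.3) are understood weakly. Apply (2.6) and (3.2) to mollifications of $\hat\varphi$. These converge locally uniformly, and their derivatives converge in $L^1$ on each ball, so both inequalities pass to the limit.
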